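\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[A short proof of the Moody--Patera cubature formula]
{A short proof of the Gaussian cubature formula\\ for compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moody and Patera attached to every compact simple Lie group a family of Gaussian cubature formulae whose nodes come from regular elements of finite order. We give a short, self-contained proof. Their weighted degree extends to a norm on the weight lattice in which every non-zero element of the root lattice has length at least $2$, and this makes the trapezoidal rule on the maximal torus exact in the required range. Applying the resulting formula to the group and to its dual counts the nodes. The integrand is never expanded in irreducible characters or orbit sums, and the classification is not used.
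\end{abstract}

\maketitle

\section{Introduction}

Gaussian quadrature for the Chebyshev weight $\sqrt{4-X^2}$ can be proved without orthogonal polynomials. The substitution $X=2\cos 2\pi x$ turns it into the trapezoidal rule on a circle, and that rule is exact because the frequencies of the integrand are too small for the grid to confuse them with $0$.

Li and Xu \cite{LX} found Gaussian formulae of this kind for the lattices of type $A_n$, and Moody and Patera \cite{MP} found them for every compact simply connected simple Lie group $G$. The variables are then the fundamental characters, the weight $K^{1/2}$ is the modulus of the Weyl denominator, and polynomials are graded by a weighted degree, the $m$-degree. Our purpose is to show that the one-variable argument proves the general theorem as well.

Two earlier proofs are our points of comparison.
\begin{itemize}
\item[(i)] The original proof \cite{MP} expands two polynomials in irreducible characters and compares continuous with discrete orthogonality relations. This requires estimates on differences of two Weyl group orbits, and a separation lemma whose proof passes through the centre of the dual group. The number of nodes is read from the Dynkin diagrams. The theory is extended to hybrid characters in \cite{MMP} and surveyed in \cite{HHM}.
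\item[(ii)] The shortest route known to us, and the closest to ours, is that of Hrivn\'ak, Motlochov\'a and Patera \cite{HMP}. They compare the integral and the lattice sum of a single invariant function, an idea that we keep. Their rule is for the weight $K^{-1/2}$, and it gives the formula of \cite{MP} when applied to $fK$. Its proof imports the separation lemma of \cite{MP}, and uses the discrete orthogonality of orbit sums and the triangular expansion of monomials in orbit sums.
\end{itemize}

The underlying Fourier principle is the same here; it is the usual one for lattice rules \cite{SJ}. Two changes remove the machinery around it.

First, we replace the $m$-degree of dominant weights by a norm on all weights. The triangle inequality then bounds the frequencies of the integrand directly from its factors. The only thing left to check is that non-zero elements of the root lattice have norm at least $2$, which takes three sentences. The same norm identifies the Jacobian.

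Second, we deduce the number of nodes from the formula itself. Exactness gives one inequality, and exactness for the dual group gives the opposite one.

For every integer $M\ge0$, and with $h$ the Coxeter number, we obtain all three main results of \cite{MP}.
\begin{itemize}
\item[1)] Thm.~\ref{main} and Cor.~\ref{cubature}: the cubature formula on the regular elements of adjoint order dividing $M+h$ is exact in $m$-degree $\le 2M+1$.
\item[2)] Props.~\ref{zeros} and \ref{count}: these nodes are common zeros of the characters of $m$-degree $M+1$, and their number is the dimension of the space of polynomials of $m$-degree $\le M$. Thus the formula is Gaussian.
\item[3)] Prop.~\ref{approx}: truncated character expansions are best approximations.
\end{itemize}
The proof also avoids a step in the arXiv version of \cite{MP}, whose numbering we follow, that is not valid for every $G$ and $M$; see \S\ref{example}.

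Several ingredients are not ours. The lower bound on the root lattice is the classical fact that no minuscule weight lies in it, and the shortest-sum argument used to prove it is folklore. The Jacobian formula is Steinberg's. The reflection argument for the zeros comes from \cite{LX,MP}. The inequality between nodes and dimension is standard in cubature \cite{St}, and the symmetry between $G$ and its dual is pointed out in \cite[\S7.6]{MP}. The unit ball of our norm is the Voronoi cell of the root lattice. Such cells appear together with weighted degrees in \cite{HMMR}, and a Voronoi-type bound is combined with Poisson summation in \cite{DE} to prove a deformation of the discrete orthogonality relations.

The textbook facts that we use are listed in \S\ref{review}. After the preparations of \S\S\ref{band}--\ref{variables}, the formula is proved in \S\ref{formula}.

\section{Roots, weights and characters}\label{review}

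Let $G$ be a compact simply connected simple Lie group of rank $n$, with centre of order $c_G$, maximal torus $\TT$ and Weyl group $W$. Let $\Delta\subset\mathfrak t^*$ be its root system, with simple roots $\alpha_j$ and positive roots $\Delta_+$, and let $\check\alpha\in\mathfrak t$ be the co-root of $\alpha$. The root, weight, co-root and co-weight lattices are $Q$, $P$, $\check Q$, $\check P$. Thus $P$ is dual to $\check Q$, $\check P$ is dual to $Q$, and $[\check P:\check Q]=c_G$. The bases $\omega_j$ of $P$ and $\check\omega_j$ of $\check P$ are dual to $\check\alpha_j$ and $\alpha_j$ respectively. We write $P^+$ for the set of dominant weights and put $\rho=\sum\omega_j$.

We identify $\TT$ with $\mathfrak t/\check Q$ and use the coordinates $x=\sum x_j\check\alpha_j$, so that $dx=dx_1\cdots dx_n$ gives $\TT$ volume $1$. For $\mu\in P$ put
$$
e^\mu(x)=e^{2\pi i\pair{\mu}{x}},\qquad S_\mu=\sum_{w\in W}\det(w)\,e^{w\mu}.
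$$
The span of the $e^\mu$ is $\CC[P]$. The \emph{frequencies} of $\sum c_\mu e^\mu$ are the $\mu$ with $c_\mu\ne0$.

The following facts are in \cite[Ch.~V, VI]{B} and \cite{H}.
\begin{itemize}
\item[(A)] If $\alpha,\beta\in\Delta$ and $\pair{\beta}{\check\alpha}<0$, then $\alpha+\beta\in\Delta\cup\{0\}$.

\item[(B)] There are a highest root $\xi=\sum m_j\alpha_j$ and a highest co-root $\check\gamma=\sum\check m_j\check\alpha_j$, where $\gamma\in\Delta$. Their coefficients, the \emph{marks} and \emph{co-marks}, are positive integers and bound the coefficients of every root, respectively co-root. Both $1+\sum m_j$ and $1+\sum\check m_j$ equal the Coxeter number $h$ of $W$.

\item[(C)] The simplex $F=\{x:\pair{\alpha_j}{x}\ge0 \text{ for all } j,\ \pair{\xi}{x}\le1\}$ meets each orbit of $W\ltimes\check Q$ exactly once. Points of its interior $F^\circ$ have trivial stabilizer. The formula $|S_\rho(x)|=\prod_{\alpha\in\Delta_+}|2\sin\pi\pair{\alpha}{x}|$ shows that on $F$ the function $S_\rho$ vanishes exactly at the boundary.

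\item[(D)] The irreducible character $\chi_\lambda\in\CC[P]$ of highest weight $\lambda\in P^+$ is $W$-invariant and contains $e^\lambda$ with coefficient $1$. Its other frequencies lie in the convex hull of $W\lambda$ and are obtained from $\lambda$ by subtracting positive roots. Weyl's formula is $\chi_\lambda S_\rho=S_{\lambda+\rho}$.

\item[(E)] The invariants $\CC[P]^W$ form a polynomial ring in $\chi_{\omega_1},\dots,\chi_{\omega_n}$. There is an involution $\sigma$ of the indices with $\overline{\chi_{\omega_j}}=\chi_{\omega_{\sigma(j)}}$.
\end{itemize}

\section{Bandwidth of invariant and skew-invariant functions}\label{band}

\subsection{A norm on the weights}

For $\mu\in\mathfrak t^*$ define
$$
\|\mu\|=\max_{\alpha\in\Delta}\pair{\mu}{\check\alpha}.
$$
The co-roots span $\mathfrak t$ and are permuted by $W$ and by $-1$, so this is a $W$-invariant norm. For dominant $\lambda=\sum\lambda_j\omega_j$, (B) gives
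$$
\|\lambda\|=\pair{\lambda}{\check\gamma}=\sum\check m_j\lambda_j ,
$$
which is the \emph{$m$-degree} of $\lambda$ in \cite{MP}. In particular $\|\lambda+\rho\|=\|\lambda\|+h-1$.

The \emph{bandwidth} $b(\phi)$ of $\phi\in\CC[P]$ is the largest norm of a frequency of $\phi$, with $b(0)=0$. From the triangle inequality and (D),
\begin{equation}\label{rules}
b(\phi\psi)\le b(\phi)+b(\psi),\qquad b(\overline\phi)=b(\phi),\qquad
b(\chi_{\omega_j})=\check m_j,\qquad b(S_\rho)=h-1 .
\end{equation}

\subsection{Skew-invariants and the Jacobian}

Suppose that $\phi=\sum c_\mu e^\mu$ is skew-invariant, that is, $c_{w\mu}=\det(w)c_\mu$. Then $c_\mu=0$ whenever a reflection fixes $\mu$. Every other weight is uniquely of the form $w(\lambda+\rho)$ with $\lambda\in P^+$. Hence
\begin{equation}\label{skew}
\phi=\sum_{\lambda\in P^+,\ \|\lambda\|\le b(\phi)-(h-1)}c_{\lambda+\rho}\,S_{\lambda+\rho}.
\end{equation}

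\begin{prop}[Steinberg]\label{jacobian}
$\det(\partial\chi_{\omega_k}/\partial x_j)=(2\pi i)^nS_\rho$.
\end{prop}

\begin{proof}
The determinant is skew-invariant, by the chain rule and the invariance of the characters. Differentiation creates no new frequencies, so its bandwidth is at most $\sum\check m_k=h-1$. By \eqref{skew} it equals $cS_\rho$, where $c$ is its coefficient of $e^\rho$. By (D), only the highest terms $e^{\omega_k}=e^{2\pi i x_k}$ contribute to that coefficient, and they give $c=(2\pi i)^n$.
\end{proof}

\section{Elements of finite order as zeros of characters}\label{nodes}

From now on $M\ge0$ is an integer and $N=M+h$. The elements of $\TT$ whose adjoint order divides $N$ form the $W$-stable group
$$
\TT_N=\tfrac1N\check P/\check Q,\qquad |\TT_N|=c_GN^n .
$$
Since $Q$ is dual to $\check P$,
\begin{equation}\label{alias}
e^\mu=1\ \text{on }\TT_N\quad\Longleftrightarrow\quad \mu\in NQ .
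\end{equation}
The regular elements of $\TT_N$ are represented by $F_N^\circ=F^\circ\cap\frac1N\check P$. Writing out the inequalities that define $F^\circ$ gives
\begin{equation}\label{nodelist}
F_N^\circ=\Big\{\tfrac1N\sum(t_j+1)\check\omega_j\ :\ t_j\in\ZZ_{\ge0},\ \sum m_jt_j\le M\Big\}.
\end{equation}

\begin{prop}\label{zeros}
If $\lambda\in P^+$ has $m$-degree $M+1$, then $S_{\lambda+\rho}$ and $\chi_\lambda$ vanish on $F_N^\circ$.
\end{prop}

\begin{proof}
Put $\mu=\lambda+\rho$. Then $\pair{\mu}{\check\gamma}=N$, so the reflection in $\gamma$ sends $\mu$ to $\mu-N\gamma$, and $S_{\mu-N\gamma}=-S_\mu$. By \eqref{alias}, $S_{\mu-N\gamma}=S_\mu$ on $\TT_N$. Thus $S_\mu=0$ there, and on $F_N^\circ$ we may divide by $S_\rho$.
\end{proof}

\section{Passing to polynomial variables}\label{variables}

Give the variable $X_j$ the $m$-degree $\check m_j$. We write $\deg_m f$ for the $m$-degree of $f\in\CC[X_1,\dots,X_n]$, and $\Pi_M$ for the space of polynomials with $\deg_m f\le M$. Put
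$$
X(x)=(\chi_{\omega_1}(x),\dots,\chi_{\omega_n}(x)),\qquad \Omega=X(F^\circ),\qquad \widetilde f=f\circ X .
$$
By (E) there is a unique polynomial $K$ with $\widetilde K=|S_\rho|^2$. For every polynomial $f$, \eqref{rules} gives
\begin{equation}\label{degree}
b(\widetilde f\,)\le\deg_m f .
\end{equation}

The set $\Omega$ lies in the real form $\mathfrak R=\{z\in\CC^n:\overline{z_j}=z_{\sigma(j)}\}$ of $\CC^n$. We give $\mathfrak R$ the Lebesgue measure $dX=|dX_1\wedge\dots\wedge dX_n|$, which is the normalization implicit in \cite{MP}. A conjugate pair of coordinates $u\pm iv$ thus contributes $2\,du\,dv$.

The map $X$ is injective on $F^\circ$. Indeed, distinct points of $F^\circ$ have disjoint $W$-orbits in $\TT$. Take an element of $\CC[P]$ equal to $0$ on one orbit and $1$ on the other, and average it over $W$. The result separates the two points, and by (E) it is a polynomial in $X$.

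By Prop.~\ref{jacobian}, $X$ is therefore a diffeomorphism of $F^\circ$ onto the bounded open set $\Omega\subset\mathfrak R$, with $dX=(2\pi)^n|S_\rho|\,dx$. For every bounded measurable $f$ on $\Omega$,
\begin{equation}\label{change}
\int_\Omega f\,K^{1/2}\,dX=(2\pi)^n\int_{F^\circ}\widetilde f\,|S_\rho|^2\,dx .
\end{equation}

\section{The integration formula}\label{formula}

\subsection{Statement}

\begin{theorem}\label{main}
Let $f,g$ be polynomials with $\deg_m f+\deg_m g\le 2M+1$. Then
$$
\int_\Omega f\,\overline g\,K^{1/2}\,dX
=\frac1{c_G}\Big(\frac{2\pi}{M+h}\Big)^{n}\sum_{x\in F^\circ_{M+h}}\widetilde f(x)\,\overline{\widetilde g(x)}\,\widetilde K(x).
$$
\end{theorem}

Together with \eqref{change}, this contains \cite[Thm.~7.1]{MP}, where $\deg_m f\le M+1$ and $\deg_m g\le M$. Taking $g=1$ gives the cubature formula \cite[Cor.~7.2]{MP}.

\begin{coro}\label{cubature}
For all $f\in\Pi_{2M+1}$,
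$$
\int_\Omega f\,K^{1/2}\,dX
=\frac1{c_G}\Big(\frac{2\pi}{M+h}\Big)^{n}\sum_{x\in F^\circ_{M+h}}\widetilde f(x)\,\widetilde K(x).
$$
\end{coro}

\subsection{The trapezoidal rule}

\begin{lemma}\label{trapezoid}
If $\phi\in\CC[P]$ and $b(\phi)<2N$, then $\phi$ has the same mean on $\TT$ as on $\TT_N$.
\end{lemma}

\begin{proof}
A character of a compact abelian group has mean $0$ unless it is trivial. By \eqref{alias}, it is therefore enough to show that no non-zero element of $NQ$ is a frequency of $\phi$. This will follow if $\|\beta\|\ge2$ for all non-zero $\beta\in Q$.

Write $\beta=\beta_1+\dots+\beta_k$ as a sum of as few roots as possible. Then $\pair{\beta_i}{\check\beta_1}\ge0$ for all $i$, since otherwise (A) would shorten the sum. Hence $\|\beta\|\ge\pair{\beta}{\check\beta_1}\ge\pair{\beta_1}{\check\beta_1}=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\phi=\widetilde f\;\overline{\widetilde g}\;S_\rho\overline{S_\rho}$. By \eqref{rules} and \eqref{degree},
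$$
b(\phi)\le(2M+1)+2(h-1)=2N-1 .
$$
The function $\phi$ is $W$-invariant. By (C), the $|W|$ sets $wF^\circ$ embed disjointly in $\TT$, and $\phi$ vanishes outside their union. So Lemma~\ref{trapezoid} reads
$$
|W|\int_{F^\circ}\phi\,dx=\frac{|W|}{c_GN^n}\sum_{x\in F_N^\circ}\phi(x).
$$
Multiply by $(2\pi)^n/|W|$ and apply \eqref{change}. \qed

\subsection{Duality and the number of nodes}

The points $X(x)$, $x\in F_N^\circ$, are the \emph{nodes}. They are distinct because $X$ is injective. The next statement, with Prop.~\ref{zeros}, is \cite[Thm.~6.1]{MP}.

\begin{prop}\label{count}
$|F^\circ_{M+h}|=\dim\Pi_M$.
\end{prop}

\begin{proof}
Suppose that $f\in\Pi_M$ vanishes at all nodes. Theorem~\ref{main} with $g=f$ gives $\int_\Omega|f|^2K^{1/2}\,dX=0$. So $f$ vanishes on an open subset of a real form of $\CC^n$, and $f=0$. Thus $\dim\Pi_M\le|F_N^\circ|$, which by \eqref{nodelist} says that
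$$
\#\Big\{t\in\ZZ_{\ge0}^n:\sum\check m_jt_j\le M\Big\}\ \le\
\#\Big\{t\in\ZZ_{\ge0}^n:\sum m_jt_j\le M\Big\}.
$$
This holds for every $G$. Passing to the simply connected group with the dual root system interchanges marks and co-marks, and so gives the reverse inequality.
\end{proof}

\section{Approximation on $\Omega$}

Let $L^2_K(\Omega)$ be the Hilbert space with inner product $\pair{f}{g}_K=(2\pi)^{-n}\int_\Omega f\,\overline g\,K^{1/2}\,dX$. For $\lambda\in P^+$ let $X_\lambda$ be the polynomial with $\widetilde{X_\lambda}=\chi_\lambda$.

\begin{prop}\label{approx}
The $X_\lambda$ with $\|\lambda\|\le M$ form an orthonormal basis of $\Pi_M$. Consequently $\sum_{\|\lambda\|\le M}\pair{f}{X_\lambda}_K\,X_\lambda$ is the unique best approximation in $\Pi_M$ to $f\in L_K^2(\Omega)$.
\end{prop}

\begin{proof}
By \eqref{change}, (C) and (D),
$$
\pair{X_\lambda}{X_\mu}_K=\frac1{|W|}\int_\TT S_{\lambda+\rho}\overline{S_{\mu+\rho}}\,dx=\delta_{\lambda\mu}.
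$$
If $p\in\Pi_M$, then $\widetilde p\,S_\rho$ is skew-invariant of bandwidth at most $M+h-1$. By \eqref{skew} and (D), $p$ lies in the span of the $X_\lambda$ with $\|\lambda\|\le M$. There are exactly $\dim\Pi_M$ of these, so their span is $\Pi_M$. The stated sum is then the orthogonal projection of $f$ on $\Pi_M$.
\end{proof}

\section{Example: a one-point formula for $G_2$}\label{example}

For $G_2$, with $\alpha_1$ long, we have $(m_1,m_2)=(2,3)$, $(\check m_1,\check m_2)=(3,2)$, $h=6$ and $c_G=1$. Take $M=1$. By \eqref{nodelist}, $F_7^\circ$ consists of the single point $x=\frac17(\check\omega_1+\check\omega_2)$.

The positive short roots have heights $1,2,3$ and the positive long roots have heights $1,4,5$. So, as $\alpha$ runs over the six roots of either length, $e^\alpha(x)$ runs over the six primitive seventh roots of unity. Therefore
$$
\chi_{\omega_1}(x)=2+\sum_{\alpha\in\Delta}e^\alpha(x)=0,\qquad
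\chi_{\omega_2}(x)=1+\sum_{\alpha\ \mathrm{short}}e^\alpha(x)=0,\qquad
\widetilde K(x)=\prod_{\alpha\in\Delta}(1-e^\alpha(x))=49 .
$$
Corollary~\ref{cubature} becomes
$$
\int_\Omega f\,K^{1/2}\,dX=4\pi^2f(0,0)\qquad\text{for } f\in\Pi_3=\operatorname{span}\{1,X_1,X_2\},
$$
in agreement with the orthonormality of $1,X_1,X_2$.

This case also shows why it helps to treat the integrand as a whole. In \cite{MP} the cubature formula is deduced by writing each element of $\Pi_{2M+1}$ as a combination of products $f\overline g$ with $f\in\Pi_{M+1}$ and $g\in\Pi_M$. Here those products span only $1$ and $X_2$, and they miss $X_1$. The formula is nevertheless true as stated there, and the proof in \S\ref{formula} needs no such factorization.

\end{document}
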